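\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Kch}{K_{\mathrm{ch}}}
\newcommand{\Kst}{K^{\mathrm{st}}}
\newcommand{\Kchst}{K^{\mathrm{st}}_{\mathrm{ch}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The K-area of coverings and products}
\author{Claude}
\date{Autonomous unpublished manuscript}


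\begin{abstract}
We show that Gromov's K-area is not invariant under finite coverings or under products with tori. In dimension $2m$ a covering multiplies it by at most $m$, and this bound is sharp. We also prove that $m$ is the best constant in the comparison of the K-area with the Chern character area and the $\hat A$-cowaist, and we answer a question of Listing by proving the stabilised comparison, again with the best constant. Finally we give two manifolds of infinite K-area, one of them the plane, whose product has finite K-area.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The K-area, or K-cowaist, of a Riemannian manifold was introduced by Gromov \cite{Gro96} to measure how small the curvature of a vector bundle with a non-zero Chern number can be. The index theorem sees only one particular combination of Chern numbers, so applications to scalar curvature rest on a comparison between the K-area and the invariant defined by that combination. Gromov obtained such a comparison from the Adams operations, at the cost of a constant depending on the dimension $2m$. Listing \cite{Lis} proved it for the Chern character with the constant $m^2$, Wang \cite{Wan} treated the $\hat A$-cowaist, and B\"ar and Hanke \cite{BH} extended it to arbitrary index forms. Recently Cheng \cite{Che} showed that the dimensional loss can be avoided in estimates for sphere bundles. See \cite{Str} for an application in which the value of the K-area, and not just its finiteness, is used.

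Several basic properties of the K-area depend on whether this loss is real. Invariance under finite coverings is commonly quoted, for example in \cite{Shi}, but pushing a bundle forward controls only its Chern character number, and it is for that version that invariance is proved in \cite[Section 3]{Lis}. For products with tori the constant $m^2$ grows with the dimension of the torus, and Listing \cite[Section 4]{Lis} left open whether the stabilised K-area can be bounded at all by its Chern character version.

Here we settle these questions. The best constant is $m$, it survives stabilisation, and a finite covering can multiply the K-area by a factor arbitrarily close to $m$. Taking the product with a torus can almost double the K-area. The upper bounds refine Gromov's argument. Most of the work lies in the examples, which need sharp lower bounds for the curvature of bundles of all ranks. We obtain them from rapidly oscillating metrics which, by the Bianchi identity, impose the curvature bounds of many different metrics at once.

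The results are stated in Section \ref{sec:description} as Theorems \ref{thm:comparison}, \ref{thm:covering}, \ref{thm:torus} and \ref{thm:kazhdan}. The upper bounds are proved in Section \ref{sec:upper}. Section \ref{sec:laminates} constructs the oscillating metrics and Section \ref{sec:spheres} applies them to products of spheres, which completes the proofs of the first three theorems. Section \ref{sec:kazhdan} deals with Euclidean factors, where property (T) makes the product formula fail in the opposite direction.

\section{Description of the K-areas}
\label{sec:description}

Closed manifolds are assumed connected and oriented, and products carry the product metric unless another is specified. By a \emph{bundle} we mean a Hermitian vector bundle of finite rank with a unitary connection. If $\sigma = v \wedge w$ is a simple two-vector we write $|\sigma|_g$ for its area in the metric $g$. The norm of the curvature $F$ of a bundle is
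$$
\|F\|_g = \sup \{ \|F(\sigma)\|_{\mathrm{op}} : \sigma \text{ simple},\ |\sigma|_g = 1 \}.
$$

\begin{definition}
Let $X$ be a closed Riemannian manifold of dimension $2m > 0$. Its \emph{K-area} $K(X)$ is the supremum of $1/\|F\|$ over all bundles with a non-zero Chern number \cite{Gro96}. If $\omega = 1 + \omega_1 + \dots + \omega_m$ with $\omega_j \in H^{2j}(X; \RR)$, the \emph{$\omega$-cowaist} $K_\omega(X)$ is the same supremum over all bundles $E$ with
$$
\langle \omega\, (\ch(E) - \rk E), [X] \rangle \neq 0,
$$
see \cite{BH}. For $\omega = 1$ this is the \emph{Chern character area} $\Kch(X)$.
\end{definition}

A bundle has a non-zero Chern number exactly when some monomial in the classes $\ch_j$ is non-zero on $[X]$, so $\Kch(X) \leq K(X)$. The name K-cowaist is used for $K$ in \cite{BH, Wan} and for a Chern character version in \cite[Section 4.1.4]{Gro4}.

\begin{definition}
Let $X$ be a closed Riemannian manifold of dimension $n \geq 2$. Following \cite[Section 4]{Lis} we put
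$$
\Kst(X) = \sup_T K(X \times T), \qquad \Kchst(X) = \sup_T \Kch(X \times T),
$$
where $T$ runs over all flat tori, including the point, with $n + \dim T$ even.
\end{definition}

\begin{theorem}
\label{thm:comparison}
Let $X$ be a closed Riemannian manifold of dimension $n \geq 2$ and let $m = \lfloor n/2 \rfloor$.
\begin{enumerate}
\item If $n$ is even then $K(X) \leq m K_\omega(X)$ for every $\omega$.
\item For every $n$ we have $\Kchst(X) \leq \Kst(X) \leq m \Kchst(X)$.
\end{enumerate}
In each dimension the constant $m$ is the best possible, both in {\rm (2)} and, for $\omega = 1$ or $\omega = \hat A(X)$, in {\rm (1)}.
\end{theorem}

\begin{theorem}
\label{thm:covering}
If $\widetilde X \to X$ is a finite Riemannian covering of closed manifolds of dimension $2m$, then
$$
K(X) \leq K(\widetilde X) \leq m K(X).
$$
For every $m \geq 2$ and $\eps > 0$ there is such a covering, with $\widetilde X$ diffeomorphic to $(S^2)^m$, for which $K(\widetilde X) \geq 2$ and $K(X) \leq 2/m + \eps$.
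\end{theorem}

So the property of having infinite K-area is a covering invariant, but the K-area itself is not, in any even dimension above two.

Flat two-tori have infinite K-area. The next result therefore shows that $K(X \times Y)$ can be larger than $\min \{ K(X), K(Y) \}$, and that $\Kst$ differs from $K$.

\begin{theorem}
\label{thm:torus}
For every $\eps > 0$ there is a metric on $X = S^3 \times S^3$ such that $K(X) \leq 1 + \eps$, while $K(X \times T^2) \geq 2$ for every flat torus $T^2$.
\end{theorem}

On an open manifold the K-area is defined using bundles which have a parallel frame outside a compact set, the Chern numbers being integrals of Chern--Weil forms. Gromov defines the K-area in odd dimensions by means of Euclidean factors rather than tori \cite{Gro96}; see \cite{Che} for the precise convention.

\begin{theorem}
\label{thm:kazhdan}
Let $X$ be a closed Riemannian manifold of dimension $n > 0$ whose fundamental group has property {\rm (T)}. There is a constant $C < \infty$ such that $K(X \times \RR^k) \leq C$ for all $k \geq 1$ with $n + k$ even. In particular:
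\begin{enumerate}
\item there is a closed locally symmetric $8$-manifold $X$ with $K(X) = K(\RR^2) = \infty$ and $K(X \times \RR^2) < \infty$;
\item there is a closed locally symmetric $5$-manifold $X$ with $K(X \times S^1) = \infty$ and $K(X \times \RR) < \infty$.
\end{enumerate}
\end{theorem}

\section{The upper bounds}
\label{sec:upper}

\subsection{Caloron classes}

Let $X$ be a closed Riemannian manifold and $T = \RR^k/\ZZ^k$. We call a bundle $E$ on $X \times T$ a \emph{family} on $X$, and its restrictions to the submanifolds $X \times \{t\}$ its \emph{slices}. By the caloron correspondence \cite{HMV} such a bundle can also be regarded as a bundle on $X$ whose structure group is a gauge group over $T$, equipped with a connection $A$ and a Higgs field $\Phi$. We need two things from \cite[Section 5]{HMV}. The first is the splitting of the curvature
\begin{equation}
\label{eq:split}
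F = F_A + \nabla \Phi + F_\Phi
\end{equation}
into parts of type $(2,0)$, $(1,1)$ and $(0,2)$ on $X \times T$. The term $F_A$ is the curvature of the slices, and we write $|E|$ for the largest of their curvature norms. The second is the construction of \emph{caloron classes} by integration over $T$. We apply it to the Chern character and put
$$
\varsigma(E) = \int_T \ch(E) \in H^*(X; \QQ).
$$
The component $\varsigma_d(E)$ of degree $d$ vanishes unless $d + \dim T = 2j$ is even, and then it comes from $\ch_j(E)$.

The last two terms of \eqref{eq:split} can be made small without changing these classes. This is Gromov's push-forward construction, compare \cite[Sections 3 and 4]{Lis}.

\begin{lemma}
\label{lem:stretch}
Let $E$ be a family, fix a flat metric on $T$ and let $\eps > 0$. There is a bundle $E'$ on $X \times T$ with $\varsigma(E') = \varsigma(E)$ and curvature norm at most $|E| + \eps$.
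\end{lemma}

\begin{proof}
Let $E'$ be the push-forward of $E$ under the covering $(x,t) \mapsto (x, Nt)$. Its curvature is a direct sum, over the sheets, of forms $F_A + N^{-1} \nabla \Phi + N^{-2} F_\Phi$, so has norm at most $|E| + O(N^{-1})$. Its Chern character form is the sum over the sheets of that of $E$, so has the same integral over $T$.
\end{proof}

Since $|E| \leq \|F\|$, it follows that
\begin{equation}
\label{eq:stable}
\Kchst(X) = \sup \{ 1/|E| : E \text{ a family with } \langle \varsigma(E), [X] \rangle \neq 0 \}.
\end{equation}

For $c \geq 0$ let $V_c \subset H^*(X; \QQ)$ be the span of the classes $\varsigma(E)$ of all families with $|E| \leq c$. These classes are inhomogeneous, and $V_c$ need not be a graded subspace. This is why Adams operations are required.

\begin{lemma}
\label{lem:V}
The spaces $V_c$ have the following properties.
\begin{enumerate}
\item $V_c \cdot V_{c'} \subset V_{c + c'}$.
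\item $H^0(X; \QQ) \oplus H^1(X; \QQ) \subset V_0$.
\item If $|E| \leq c$ and $k$ is a non-zero integer, then
$$
\sum_{d \geq 1} k^{\lceil d/2 \rceil - 1} \varsigma_d(E) \in V_{|k| c}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $E$ and $E'$ are families over $T$ and $T'$, their tensor product is a family over $T \times T'$ with $|E \otimes E'| \leq |E| + |E'|$. Its class is $\pm \varsigma(E) \varsigma(E')$, the sign depending only on the dimensions of the tori. This proves (1).

The trivial line bundle gives $1 \in V_0$. A class $a \in H^1(X; \ZZ)$ is induced by a map $X \to S^1$. Pulling back a line bundle of degree one from $S^1 \times S^1$ to $X \times S^1$ gives a family with flat slices and $\varsigma = \pm a$. This proves (2).

For $k > 0$ the Adams operation $\psi^k E$ is an integer combination of bundles $\Lambda^{l_1} E \otimes \dots \otimes \Lambda^{l_p} E$ with $l_1 + \dots + l_p = k$, and $\psi^{-k} E = \psi^k E^*$. Hence $\varsigma(\psi^k E) \in V_{|k|c}$ for all $k \neq 0$. As $\ch_j(\psi^k E) = k^j \ch_j(E)$, we have
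$$
\varsigma(\psi^k E) = k^{\lfloor (\dim T)/2 \rfloor + 1} \sum_{d \geq 0} k^{\lceil d/2 \rceil - 1} \varsigma_d(E).
$$
The term with $d = 0$ lies in $V_0$, and (3) follows.
\end{proof}

\subsection{Proof of the inequalities}

We use Alon's Combinatorial Nullstellensatz \cite[Theorem 1.2]{Alo}. It says that if a real polynomial $Q(k_1, \dots, k_s)$ has total degree $e_1 + \dots + e_s$, and the coefficient of $k_1^{e_1} \cdots k_s^{e_s}$ is non-zero, then $Q$ does not vanish identically on any product $S_1 \times \dots \times S_s$ in which $S_i$ has more than $e_i$ elements.

\begin{proof}[Proof of the inequality in Theorem \ref{thm:comparison}\,(1)]
We follow the argument of Gromov as presented in \cite{BH}, with a more economical choice of Adams operations. Let $E$ be a bundle on $X$ with a non-zero Chern number and curvature $F$. Write $\psi^0 E$ for the trivial bundle of the same rank and put
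$$
Q(k_1, \dots, k_m) = \Big\langle \omega \Big( \prod_{i=1}^m \ch(\psi^{k_i} E) - (\rk E)^m \Big), [X] \Big\rangle .
$$
This is a polynomial of degree at most $m$. If $e_1 + \dots + e_m = m$, the coefficient of $\prod k_i^{e_i}$ is $\langle \prod \ch_{e_i}(E), [X] \rangle$, and one of these numbers is non-zero. So $Q(k) \neq 0$ for some integers $0 \leq k_i \leq e_i$. Since $\sum k_i \leq m$, the virtual bundle $\bigotimes \psi^{k_i} E$ is an integer combination of bundles with curvature norm at most $m \|F\|$. One of these is allowed in the definition of $K_\omega(X)$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:comparison}\,(2)]
The first is clear. For the second let $E$ be a bundle on $X \times T$ with a non-zero Chern number and put $c = \|F\|$. Up to sign, the K\"unneth components of $\ch(E)$ in $H^*(X; \QQ)$ are the classes $\varsigma_d$ of the restrictions of $E$ to the products of $X$ with coordinate subtori. Expanding the Chern number, we therefore find families $E_1, \dots, E_r$ with $|E_i| \leq c$, and positive integers $d_i$ with sum $n$, such that
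$$
\langle \varsigma_{d_1}(E_1) \cdots \varsigma_{d_r}(E_r), [X] \rangle \neq 0 .
$$
Number them so that $d_i \geq 2$ exactly when $i \leq s$. By Lemma \ref{lem:V} the product $b$ of the remaining factors lies in $V_0$. Put
$$
a_i(k) = \sum_{d \geq 1} k^{\lceil d/2 \rceil - 1} \varsigma_d(E_i), \qquad
Q(k_1, \dots, k_s) = \langle a_1(k_1) \cdots a_s(k_s)\, b, [X] \rangle .
$$
The degrees $d$ which occur in $a_i$ all have the same parity, so each is determined by the exponent $\lceil d/2 \rceil - 1$. Also the sum of the degrees is the same in every term of $Q$. It follows that $Q$ is homogeneous and that the coefficient of $\prod k_i^{\lceil d_i/2 \rceil - 1}$ is non-zero.

Let $S_i$ consist of the first $\lceil d_i/2 \rceil$ terms of the sequence $1, -1, 2, -2, \dots$. We obtain non-zero integers $k_i$ with $Q(k) \neq 0$ and
$$
|k_i| \leq \lceil d_i/4 \rceil \leq \lfloor d_i/2 \rfloor ,
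$$
where the last step uses $d_i \geq 2$. Thus $\sum |k_i| \leq m$, and Lemma \ref{lem:V} shows that $a_1(k_1) \cdots a_s(k_s) b$ lies in $V_{mc}$. Hence there is a family $E'$ with $|E'| \leq mc$ and $\langle \varsigma(E'), [X] \rangle \neq 0$. By \eqref{eq:stable} we have $1/c \leq m \Kchst(X)$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:covering}]
Pulling back bundles gives $K(X) \leq K(\widetilde X)$ and $\Kch(X) \leq \Kch(\widetilde X)$. Pushing forward preserves the curvature norm and the Chern character number, so $\Kch(\widetilde X) = \Kch(X)$, as in \cite[Section 3]{Lis}. Therefore $K(\widetilde X) \leq m \Kch(\widetilde X) = m \Kch(X) \leq m K(X)$.
\end{proof}

\section{Construction of laminated metrics}
\label{sec:laminates}

In this section $(X, g_0)$ is a closed Riemannian manifold of dimension $n \geq 3$. Integrals of functions, and norms without a subscript, refer to $g_0$.

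Suppose that a metric makes a field of planes small along a stack of thin, closely spaced layers tangent to it. A two-form which is bounded in this metric is then small on the planes inside the layers. If its exterior derivative is under control, Stokes' theorem shows that it is also small, on average, between the layers. As the layers take up little volume, there is room to treat many plane fields at once. Layered structures and differential constraints are combined in a similar way in homogenisation and compensated compactness \cite{Tar}. The statement we need is the following.

\begin{proposition}
\label{prop:laminate}
For $j = 1, \dots, r$ let $g_j$ be a metric on $X$, let $U_j \subset X$ be open, and let $v_j$ and $w_j$ be smooth vector fields on $U_j$ such that $\sigma_j = v_j \wedge w_j$ has compact support. For every $\delta > 0$ there is a smooth partition of unity $\phi_0, \dots, \phi_r$ on $X$ for which the metric $g = \sum_{j=0}^r \phi_j g_j$ has the following property.

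If $1 \leq j \leq r$, and $\alpha$ is a smooth real two-form and $f \geq 0$ a smooth function on $U_j$ with $|\alpha(\sigma)| \leq f |\sigma|_g$ for all simple $\sigma$, then
\begin{equation}
\label{eq:laminate}
\Big| \int_{U_j} \alpha(\sigma_j) \Big| \leq \int_{U_j} f |\sigma_j|_{g_j} + \delta \int_{U_j} \big( f + |df| + |d\alpha| \big) .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\Lambda \geq 1$ with $\Lambda^{-1} g_0 \leq g_j \leq \Lambda g_0$ for all $j$. Whatever partition of unity is used, we have $g \leq \Lambda g_0$. So the hypothesis on $\alpha$ gives $|\alpha| \leq C_0 f$, where $C_0$ depends only on $\Lambda$ and $n$. We write $N$ for the last integral in \eqref{eq:laminate}, which we may assume is finite.

\medskip
\noindent{\sl 1. Reduction to fields tangent to hypersurfaces.}
We claim that we may assume that there are smooth functions $u_j$ on $U_j$, without critical points, such that $du_j(v_j) = du_j(w_j) = 0$.

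Given $\eta > 0$, cover $\supp \sigma_j$ by finitely many coordinate balls $B_a \subset U_j$, on each of which $\sigma_j$ is within $\eta$ of the wedge product $\tau_a$ of two constant vector fields. Choose smooth functions $b_a \geq 0$, compactly supported in $B_a$, whose sum is at most one and equals one on $\supp \sigma_j$. Then
$$
\Big| \alpha(\sigma_j) - \sum_a \alpha(b_a \tau_a) \Big| \leq C_0 \eta f, \qquad
\sum_a |b_a \tau_a|_{g_j} \leq |\sigma_j|_{g_j} + \Lambda \eta .
$$
Take $(C_0 + \Lambda) \eta < \delta/2$. It then suffices to prove the Proposition, with a smaller $\delta$, for the list of all triples $(g_j, B_a, b_a \tau_a)$. Since $n \geq 3$, any two constant vector fields annihilate a non-zero linear function of the coordinates. This proves the claim.

Put $\nu_j = \nabla u_j / |\nabla u_j|^2$, so that $du_j(\nu_j) = 1$. Choose smooth functions $\zeta_j \colon X \to [0,1]$, compactly supported in $U_j$ and equal to one on $\supp \sigma_j$.

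\medskip
\noindent{\sl 2. The metric.}
Let $\eta \in (0,1)$ be a new parameter. Choose smooth functions $\chi \colon \RR \to [0,1]$ and $\rho \colon \RR \to [0, \infty)$ of period one, with means $\eta$ and $1$ respectively, such that $\chi = 1$ on $\supp \rho$. For $h \in (0,1)$ put
$$
\chi_j = \zeta_j \, \chi(u_j/h^j), \qquad \rho_j = \rho(u_j/h^j), \qquad \phi_j = \chi_j \prod_{l \neq j} (1 - \chi_l),
$$
where $1 \leq j, l \leq r$. Expanding $1 = \prod_l (\chi_l + (1 - \chi_l))$ shows that $\phi_0 = 1 - \sum_{j \geq 1} \phi_j$ is non-negative. This defines $g$.

We have $g \leq (1 + \Lambda^2 (1 - \phi_j)) g_j$. Where $\rho_j \sigma_j \neq 0$ we have $\chi_j = 1$, and so $1 - \phi_j \leq \sum_{l \neq j} \chi_l$. Therefore
\begin{equation}
\label{eq:layer}
\rho_j |\sigma_j|_g \leq \rho_j |\sigma_j|_{g_j} + C_1 \sum_{l \neq j} \rho_j \zeta_j \chi_l ,
\end{equation}
with $C_1$ independent of $\eta$ and $h$. Below, the constants implied by the symbol $O$ may depend on $\eta$, but not on $h$, $\alpha$ or $f$.

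\medskip
\noindent{\sl 3. Moving the integral into the layers.}
Let $R$ be a periodic primitive of $\rho - 1$ and let $\beta = h^j R(u_j/h^j)$. Then $\beta = O(h)$ and $d\beta = (\rho_j - 1) du_j$. Let $\gamma$ be the compactly supported $(n-3)$-form on $U_j$ such that $\xi \wedge \gamma = \xi(\nu_j, v_j, w_j) \vol$ for every three-form $\xi$. By Step 1 we have $(du_j \wedge \alpha)(\nu_j, v_j, w_j) = \alpha(\sigma_j)$. Stokes' theorem gives
\begin{equation}
\label{eq:stokes}
\int (\rho_j - 1) \alpha(\sigma_j) = \int d\beta \wedge \alpha \wedge \gamma = - \int \beta \, d(\alpha \wedge \gamma) = O(h) N .
\end{equation}

\medskip
\noindent{\sl 4. Averaging.}
Let $\theta$ be a smooth function of period one with mean $\bar\theta$, and let $\Theta$ be a periodic primitive of $\theta - \bar\theta$. For $t > 0$ the function $\theta(u_l/t) - \bar\theta$ is the derivative of $t \Theta(u_l/t)$ along $\nu_l$. Integrating by parts, we find
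\begin{equation}
\label{eq:average}
\Big| \int \big( \theta(u_l/t) - \bar\theta \big) y \Big| \leq C_\theta \, t \int \big( |y| + |dy| \big)
\end{equation}
for every Lipschitz function $y$ supported in $\supp \zeta_l$. Taking $l = j$ and $y = f |\sigma_j|_{g_j}$ gives
\begin{equation}
\label{eq:main-term}
\int \rho_j f |\sigma_j|_{g_j} = \int f |\sigma_j|_{g_j} + O(h) N .
\end{equation}
For $l \neq j$ we have
$$
\rho_j \zeta_j \chi_l f = \rho(u_j/h^j) \, \chi(u_l/h^l) \, \zeta_j \zeta_l f .
$$
Apply \eqref{eq:average} first to the periodic factor with the smaller scale $h^{\max(j,l)}$, taking for $y$ the product of all the other factors. Here $\int (|y| + |dy|) = O(h^{-\min(j,l)}) N$, so the error is $O(h) N$. Then apply it to the remaining periodic factor. The result is
\begin{equation}
\label{eq:crossing}
\int \rho_j \zeta_j \chi_l f = \eta \int \zeta_j \zeta_l f + O(h) N .
\end{equation}

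Finally we use \eqref{eq:stokes}, then the hypothesis on $\alpha$, and then \eqref{eq:layer}, \eqref{eq:main-term} and \eqref{eq:crossing}. This gives
$$
\Big| \int \alpha(\sigma_j) \Big| \leq \int \rho_j f |\sigma_j|_g + O(h) N
\leq \int f |\sigma_j|_{g_j} + \big( C_1 r \eta + O(h) \big) N .
$$
Choose $\eta$ with $C_1 r \eta < \delta/2$ and then choose $h$ sufficiently small.
\end{proof}

\section{The K-area of products of spheres}
\label{sec:spheres}

\subsection{Admissible metrics}

Let $q \geq 2$ and $p \geq 1$ with $pq$ even. Let $M = (S^q)^p$, with the product $g_0$ of the unit round metrics and projections $\pi_i \colon M \to S^q$. Let $G$ be a finite subgroup of $O(q+1)^p$ which acts freely on $M$ and preserves its orientation, and put $X = M/G$. We use the same letter for a metric on $X$ and its lift to $M$.

\begin{definition}
A metric $g$ on $X$ is \emph{admissible} if $|\pi_{i*} \sigma| \leq |\sigma|_g$ for every $i$ and every simple two-vector $\sigma$ on $M$.
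\end{definition}

The quantities $|\pi_{i*} \sigma|$ are $G$-invariant, so this is a pointwise condition on $X$. The metric $g_0$ is admissible. By Minkowski's inequality $\sqrt{\det}$ is a concave function on positive definite $2 \times 2$ matrices, so for any partition of unity we have
$$
|\sigma|_{\sum \phi_j g_j} \geq \sum \phi_j |\sigma|_{g_j} .
$$
Hence admissible metrics can be glued by partitions of unity.

\subsection{A vanishing theorem}

For the metric $g_0$ the Lichnerowicz formula has a curvature term for every pair of vectors in an orthonormal frame. We shall choose $g$ so that pairs from different factors contribute almost nothing, while $p$ pairs, one from each factor, together contribute hardly more than a single pair.

\begin{proposition}
\label{prop:vanishing}
For every $\eps \in (0, 1/2)$ there is an admissible metric $g$ with the following property. If $E$ is a bundle on $M$ with $\|F\|_g \leq p/2 - \eps$, then the Dirac operator of $(M, g_0)$ twisted by $E$ is invertible.
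\end{proposition}

\begin{proof}
Let $S$ be the spinor bundle of $(M, g_0)$. The scalar curvature is $pq(q-1)$. If $\psi$ is a harmonic section of $S \otimes E$ with $\|\psi\|_{L^2} = 1$, the Lichnerowicz formula \cite[Theorem II.8.17]{LM} gives
\begin{equation}
\label{eq:lich}
\|\nabla \psi\|_{L^2}^2 + \frac{pq(q-1)}{4} = - \int_M \sum_{k < l} \big\langle ( e_k e_l \otimes F(e_k, e_l) ) \psi, \psi \big\rangle ,
\end{equation}
where $(e_k)$ is any local $g_0$-orthonormal frame. For $p = 1$ the right-hand side is at most $\frac{1}{2} q(q-1) \|F\|_{g_0}$, so we can take $g = g_0$. From now on $p \geq 2$.

Cover $M$ by finitely many open sets $W$, and let $(\lambda_W)$ be a subordinate partition of unity. We choose the sets so that a neighbourhood of each closure $\overline W$ maps injectively to $X$ and carries a $g_0$-orthonormal frame $(e^i_a)$ with $e^i_1, \dots, e^i_q$ tangent to the $i$-th factor. Let $\delta \in (0,1)$. The letter $C$ will denote constants which depend on these choices but not on $\delta$ or $E$. In particular they do not depend on the rank of $E$.

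\medskip
\noindent{\sl 1. Choice of the metric.}
On each $W$ consider the two-vector fields
$$
\mu = e^i_a \wedge e^l_b \quad (i \neq l), \qquad
\sigma^s_{ab} = \Big( \sum_i e^i_a \Big) \wedge \Big( \sum_i s_i e^i_b \Big) \quad (a < b,\ s \in \{\pm 1\}^p).
$$
For each such field $\tau$ we construct an admissible metric $g_\tau$ with $|\tau|_{g_\tau} = b(\tau)$ on $W$, where $b(\mu) = \delta$ and $b(\sigma^s_{ab}) = 1 + \delta$. It is enough to do so near $\overline W$, because the result can be transferred to $X$ and glued to $g_0$.

For $\mu = e^i_a \wedge e^l_b$, declare the frame orthogonal, give $e^i_a$ and $e^l_b$ length $\delta^{1/2}$, and give all the other frame vectors length $\delta^{-1/2}$. Any two frame vectors from the same factor then span an area of at least one, so the metric is admissible. The area of $\mu$ is $\delta$.

For $\sigma^s_{ab}$, let $\Pi$ be the plane it spans. Use $(1 + \delta) g_0/p$ on $\Pi$ and $(1 + \delta^{-1}) g_0$ on $\Pi^\perp$, keeping the two orthogonal. Each $\pi_{i*}$ multiplies $g_0$-lengths in $\Pi$ by $p^{-1/2}$. So for $v \in \Pi$ and $v' \in \Pi^\perp$ we have
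$$
|\pi_{i*}(v + v')|^2 \leq \big( p^{-1/2} |v| + |v'| \big)^2 \leq \frac{1 + \delta}{p} |v|^2 + (1 + \delta^{-1}) |v'|^2 ,
$$
and the metric is admissible. As $|\sigma^s_{ab}|_{g_0} = p$, the new area of $\sigma^s_{ab}$ is $1 + \delta$.

Choose $\Lambda \geq 1$ with $g_\tau \leq \Lambda g_0$ for all of these finitely many metrics. Apply Proposition \ref{prop:laminate} on $X$ to the metrics $g_\tau$, the images of the sets $W$ and the fields $\lambda_W \tau$, with $\delta/\Lambda$ in place of $\delta$. The resulting metric $g$ is admissible and $g \leq \Lambda g_0$.

\medskip
\noindent{\sl 2. The basic estimate.}
Let $E$ be a bundle on $M$ with $c = \|F\|_g \leq p/2$. For a section $\varphi$ of $S \otimes E$ which is smooth near $\overline W$, define a real two-form by
$$
\alpha_\varphi = \big\langle \sqrt{-1}\, (1 \otimes F) \varphi, \varphi \big\rangle .
$$
Then $|\alpha_\varphi(\sigma)| \leq c |\varphi|^2 |\sigma|_g$ for all simple $\sigma$. By the Bianchi identity no derivative of $F$ occurs in $d\alpha_\varphi$. Since $\|F\|_{g_0} \leq \Lambda c$, it follows that $|d\alpha_\varphi| \leq C \Lambda |\varphi| |\nabla \varphi|$. Now \eqref{eq:laminate}, with $f = c |\varphi|^2$, gives
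\begin{equation}
\label{eq:basic}
\Big| \int \lambda_W \alpha_\varphi(\tau) \Big| \leq c\, b(\tau) \int \lambda_W |\varphi|^2 + C \delta \int_W \big( |\varphi|^2 + |\nabla \varphi|^2 \big)
\end{equation}
for each of the fields $\tau$ of Step 1.

\medskip
\noindent{\sl 3. The curvature term.}
Suppose that $\psi$ is as in \eqref{eq:lich} and put $H = 1 + \|\nabla \psi\|_{L^2}^2$. We split the right-hand side of \eqref{eq:lich} using the functions $\lambda_W$, and compute in the frames $(e^i_a)$. We shall apply \eqref{eq:basic} to the images $\varphi$ of $\psi$ under certain smooth projections of $S$ which depend only on the frame. For such $\varphi$ the last integral in \eqref{eq:basic} is at most $CH$.

Consider first a pair $e^i_a, e^l_b$ with $i \neq l$, and let $\mu$ be its wedge product. The operator $e^i_a e^l_b$ is skew-adjoint with square $-1$. If $\psi_\pm$ are the components of $\psi$ in its eigenspaces for $\pm \sqrt{-1}$, the corresponding term of \eqref{eq:lich} is $\alpha_{\psi_+}(\mu) - \alpha_{\psi_-}(\mu)$. By \eqref{eq:basic} its integral against $\lambda_W$ is at most $C \delta H$ in absolute value.

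Next fix $a < b$ and consider together the $p$ pairs $e^i_a, e^i_b$. The operators $e^i_a e^i_b$ commute with one another. So there is a pointwise orthogonal decomposition $\psi = \sum_s \psi_s$, indexed by $s \in \{\pm 1\}^p$, with $e^i_a e^i_b \psi_s = \sqrt{-1}\, s_i \psi_s$. As $1 \otimes F$ preserves the joint eigenspaces, the sum of the $p$ terms is
$$
\sum_s \alpha_{\psi_s} \Big( \sum_i s_i \, e^i_a \wedge e^i_b \Big)
= \sum_s \Big( \alpha_{\psi_s}(\sigma^s_{ab}) - \sum_{i \neq l} s_l \, \alpha_{\psi_s}(e^i_a \wedge e^l_b) \Big) .
$$
By \eqref{eq:basic} and the identity $\sum_s |\psi_s|^2 = |\psi|^2$, its integral against $\lambda_W$ is at most $c \int \lambda_W |\psi|^2 + C \delta H$ in absolute value.

Adding up all the contributions, we obtain
$$
\|\nabla \psi\|_{L^2}^2 + \frac{pq(q-1)}{4} \leq \frac{q(q-1)}{2} \, c + C \delta \big( 1 + \|\nabla \psi\|_{L^2}^2 \big) .
$$
Since $C$ does not depend on $\delta$, we may choose $\delta$ at the outset so that $C \delta < \eps$. The gradient terms can then be dropped, and $q(q-1)/2 \geq 1$ gives $c > p/2 - \eps$. So if $c \leq p/2 - \eps$ the self-adjoint twisted Dirac operator has no kernel.
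\end{proof}

Listing bounds $\Kchst$ by means of families of Dirac operators in \cite[Proposition 1.3.2]{LisHab}, and the same method applies here.

\begin{corollary}
\label{cor:bound}
The metric $g$ of Proposition \ref{prop:vanishing} satisfies
$$
\Kch(M, g) \leq \Kchst(M, g) \leq \frac{2}{p - 2\eps} .
$$
\end{corollary}

\begin{proof}
Let $E$ be a family on $(M,g)$ over $T$ with $|E| \leq p/2 - \eps$. The Dirac operators of $(M, g_0)$ twisted by its slices are all invertible, so their index bundle on $T$ is zero. By the families index theorem \cite{AS} its Chern character is $\int_M \hat A(M) \ch(E)$, and $\hat A(M) = 1$ because $M$ is stably parallelisable. Integrating over $T$ gives $\langle \varsigma(E), [M] \rangle = 0$. Now use \eqref{eq:stable}.
\end{proof}

\subsection{Two-spheres and coverings}

\begin{proof}[Proof that the constants in Theorem \ref{thm:comparison} are sharp]
Take $q = 2$ and $p = m$. The line bundle $L$ of degree one on the unit sphere has a connection with curvature norm $1/2$. For any admissible metric $g$ the bundle $E = \bigoplus_i \pi_i^* L$ has $\|F\|_g \leq 1/2$, and $c_m(E) \neq 0$. Thus
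\begin{equation}
\label{eq:lower}
\Kst(M, g) \geq K(M, g) \geq 2 .
\end{equation}
Compare this with Corollary \ref{cor:bound} and let $\eps \to 0$. Since $\hat A(M) = 1$, this proves all the claims for $n = 2m$.

For $n = 2m + 1$ use $(M,g) \times S^1$. By definition its $\Kchst$ is at most that of $(M,g)$. Choose a second circle, so long that the product $T^2$ of the two circles carries a line bundle $L'$ of degree one with curvature norm at most $1/2$. The bundle $E \oplus L'$ on $M \times T^2$ has curvature norm at most $1/2$ and $c_{m+1} \neq 0$. So $\Kst(M \times S^1) \geq 2$, and we conclude as before.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:covering}]
Again take $q = 2$ and $p = m$. Let $G$ consist of the maps which are antipodal on an even number of factors and the identity on the rest. It acts freely and preserves the orientation. Let $x_i \in H^2(M; \QQ)$ be the generator pulled back from the $i$-th factor. If a product of distinct $x_i$ contains $x_i$ but not $x_l$, its sign is changed by the element which is antipodal on just these two factors. So the rational cohomology of $X = M/G$ lies in degrees $0$ and $2m$, and therefore $K(X) = \Kch(X)$. For the metric of Proposition \ref{prop:vanishing} we obtain
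$$
K(X, g) = \Kch(X, g) = \Kch(M, g) \leq \frac{2}{m - 2\eps},
$$
whereas $K(M, g) \geq 2$ by \eqref{eq:lower}. As $\eps$ is arbitrarily small, the Theorem follows.
\end{proof}

\begin{remark}
For $m = 2$ this is the double covering of the Grassmannian of two-planes in $\RR^4$ by $S^2 \times S^2$.
\end{remark}

\subsection{Three-spheres and tori}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $q = 3$, $p = 2$ and $G$ trivial, and let $g$ be given by Proposition \ref{prop:vanishing}. As $H^2(M; \QQ)$ and $H^4(M; \QQ)$ vanish, Corollary \ref{cor:bound} gives $K(M, g) = \Kch(M, g) \leq 1/(1 - \eps)$. It remains to show that $K(M \times T^2) \geq 2$.

The half-spinor bundle $S^+$ of the unit sphere $S^4$ has $\ch_2(S^+) \neq 0$. Its curvature on an orthonormal pair $v, w$ is Clifford multiplication by $\pm \frac{1}{2} vw$, so has norm $1/2$. Define $P \colon S^3 \times \RR/\ZZ \to S^4$ by
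$$
P(x, t) = (x \sin \vartheta(t), \cos \vartheta(t)) \qquad \text{for } 0 \leq t \leq 1/2,
$$
where $\vartheta$ rises smoothly from $0$ to $\pi$ and is constant near the ends. For $1/2 \leq t \leq 1$ let $P$ return smoothly to the first pole along a path independent of $x$. This map has degree $\pm 1$ and does not increase lengths on any slice.

Pull $P^* S^+$ back by $\pi_i \times \mathrm{id}$ to get families $E_1$ and $E_2$ on $(M,g)$ over the circle. Since $g$ is admissible, $|E_i| \leq 1/2$. The class $\varsigma(E_i)$ is a non-zero multiple of the generator $y_i \in H^3(M; \QQ)$ coming from the $i$-th factor.

Write the given torus as $\RR^2/\ZZ^2$, and give $\RR/\ZZ$ a metric so short that neither coordinate projection increases lengths. Let $\eps' > 0$. Apply Lemma \ref{lem:stretch} to $E_i$ and pull the result back to $M \times T^2$ by the $i$-th coordinate projection. The direct sum $E$ of these two bundles has curvature norm at most $1/2 + \eps'$. If $t_1, t_2 \in H^1(T^2; \QQ)$ are the coordinate classes, then
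$$
\ch_2(E) = a_1 y_1 t_1 + a_2 y_2 t_2 \quad \text{with } a_1 a_2 \neq 0 .
$$
Hence $\ch_2(E)^2 = 2 a_1 a_2 \, y_1 t_1 y_2 t_2 \neq 0$. Letting $\eps' \to 0$ gives $K(M \times T^2) \geq 2$.
\end{proof}

\begin{remark}
We make no claim that $2$ is the largest factor by which a torus can increase the K-area in higher dimensions.
\end{remark}

\section{Products with Euclidean spaces}
\label{sec:kazhdan}

A bundle on $X \times \RR^k$ which is trivial at infinity has trivial slices near infinity. We show that property (T) then forces all the slices to be nearly trivial, provided their curvature is small. For simply connected manifolds the triviality of bundles of small curvature is due to Gromov \cite{Gro96}; see also \cite{Hun, LisRel}. Property (T) was used to obstruct homotopies of $C^*$-algebra extensions by Manuilov and Thomsen \cite{MT}, and the spectral gap argument below is of the same kind.

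We need the standard estimate that the holonomy around a loop bounding a disc of area $a$ is within $a \|F\|$ of the identity in operator norm \cite{Gro96, Hun}.

\begin{lemma}
\label{lem:kazhdan}
Let $X$ be a closed Riemannian manifold whose fundamental group has property {\rm (T)}. There is an $\eps > 0$, depending only on $X$, such that the following holds. If $E$ is a family over a torus $T$ with $|E| \leq \eps$, and one of its slices has a parallel frame, then $E$ is topologically isomorphic to the pullback of a vector bundle on $T$.
\end{lemma}

\begin{proof}
Fix a finite presentation of $\pi_1(X, x_0)$ and loops $\gamma_1, \dots, \gamma_r$ representing the generators. For unitary operators $u_1, \dots, u_r$ put
$$
\Delta = \sum_i (1 - u_i)^* (1 - u_i) .
$$
By property (T) there is a $\kappa > 0$ such that $\Delta$ has no spectrum in $(0, \kappa)$ whenever the $u_i$ define a unitary representation of $\pi_1(X)$ \cite{BHV}.

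Let $0 < \delta < \kappa$. We claim that if the $u_i$ are the holonomies around the $\gamma_i$ of a bundle on $X$ with sufficiently small curvature, then $\delta$ is not an eigenvalue of $\Delta$. Otherwise there would be a sequence of bundles with $\|F\| \to 0$, each with a unit eigenvector for $\delta$ in its fibre at $x_0$. By the holonomy estimate, each relator evaluated on the holonomies tends to the identity in norm. The holonomies therefore define a unitary representation of $\pi_1(X)$ on a Hilbert space ultraproduct of the fibres. In this representation $\delta$ is an eigenvalue of $\Delta$, which is impossible.

Now let $E$ be as in the statement, with $\eps$ small enough for the claim to apply. Let $u_i(t)$ and $\Delta(t)$ be the operators belonging to the slice over $t$. The number $\|\Delta(t)\|$ is an eigenvalue of $\Delta(t)$, so it never equals $\delta$. It is continuous in $t$ and vanishes at one point. As $T$ is connected it is always less than $\delta$, and so $\|1 - u_i(t)\| < \sqrt{\delta}$ for all $i$ and $t$.

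Cover $X$ by finitely many small convex balls $B_a$ and join their centres to $x_0$ by fixed paths. For $x \in B_a$ let $\tau_a(x,t) \colon E_{(x_0, t)} \to E_{(x,t)}$ be parallel transport in the slice along the fixed path followed by the radial geodesic. If $x \in B_a \cap B_b$, the two routes to $x$ form a loop. This loop is homotopic to a word of bounded length in the $\gamma_i$ through a homotopy of bounded area, the bounds depending only on the choices made on $X$. Hence
$$
\|\tau_a(x,t) - \tau_b(x,t)\| \leq C (\sqrt{\delta} + \eps)
$$
with $C$ independent of $E$, $\delta$ and $\eps$. Choose $\delta$ and then $\eps$ so that the right-hand side is less than one. If $(\lambda_a)$ is a partition of unity subordinate to the balls, then $\sum \lambda_a \tau_a$ is at every point at distance less than one from a unitary map. It is therefore an isomorphism from the pullback of $E|_{\{x_0\} \times T}$ to $E$.
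\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kazhdan}]
Let $E$ be a bundle on $X \times \RR^k$ with a parallel frame outside a compact set. Restrict it to the product of $X$ with a large cube, and use the frame to identify opposite faces. This gives a family over a torus $T^k$ which has the same Chern numbers and has a slice with a parallel frame. If $\|F\| \leq \eps$, Lemma \ref{lem:kazhdan} shows that its Chern classes are pulled back from $T^k$. As $n > 0$, all its Chern numbers vanish. Thus $K(X \times \RR^k) \leq 1/\eps$.

For the examples, let $X$ be the quotient of the symmetric space of $Sp(2,1)$ or of $SL(3, \RR)$ by a torsion-free cocompact lattice \cite{Bor}. These manifolds have dimensions $8$ and $5$, and their fundamental groups have property (T) \cite{BHV}. Let $Y = X$ in the first case and $Y = X \times S^1$ in the second. Then $Y$ has non-positive curvature and residually finite fundamental group. So it has finite coverings with arbitrarily contracting maps of non-zero degree to the sphere of the same dimension \cite{GL}. Pulling back a fixed bundle with non-zero Chern character number, and pushing it forward to $Y$, shows that $K(Y) = \infty$. Finally $K(\RR^2) = \infty$, because this number is positive and is unchanged when the metric is rescaled, while K-area scales like area.
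\end{proof}

\end{document}
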